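# Complete families through a general curve of P³ or P⁴

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C\subset \mathbf P^n$, $n\ge 3$, be a smooth connected nondegenerate complex curve of degree $d$ and genus $g\ge 1$. Denote by $m(C)$ the largest dimension of a complete irreducible subvariety passing through $[C]$ in the Hilbert scheme of *smooth* curves of $\mathbf P^n$. Chang and Ran proved that $m(C)\le n-2$ (cf. [CR2], and [T] for extensions), and a general projection gives $m(C)\ge n-3$ (cf. 2.2). The problem is to decide between these two values.

For $n=3$, this means deciding whether $C$ moves in a complete family at all. The existence of such families of nondegenerate curves was studied in [CR1], [CR2] and asked in [HM], p. 57. Chang and Ran excluded rational and elliptic curves, and Benoist [B] found the first examples, of degree 5 and genus 2. For $n=4$, the translates of a curve on a Horrocks–Mumford abelian surface give $m(C)=2$.

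These examples use special curves. We determine $m(C)$ for a general curve of large degree when $n=3$ or $4$. Put $e=(2g-2)/d$, and let $h_C$ be the Hilbert function of a general hyperplane section of $C$.

**Theorem 2.5.** *Let $n=3$ or $4$, and suppose that $h_C(j)=\min\{d,\binom{j+n-1}{n-1}\}$ for all $j\geq 0$. If $d\ge 8(e+2)^2$ for $n=3$, or $d\ge 2304(4e+9)^3$ for $n=4$, then $m(C)=n-3$.*

The numerical hypothesis allows $g$ to be as large as a constant times $d^{n/(n-1)}$. It covers the whole Brill–Noether range, apart from finitely many pairs $(d,g)$:

**Corollary 2.6.** *Let $C$ be a general Brill–Noether curve of positive genus.*

1) *If $C\subset\mathbf P^3$ and $d\ge175$, every complete family of smooth curves containing $C$ is constant.*

2) *If $C\subset\mathbf P^4$ and $d\ge 1.6\cdot10^7$, then $m(C)=1$.*

For space curves we also obtain restrictions that need no generality hypothesis:

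**Corollary 2.9.** *Let $C\subset\mathbf P^3$ belong to a nonconstant complete family of smooth curves over an irreducible curve.*

1) *If $d>(4e+6)^2+1$, then $C$ lies on a surface of degree at most $4e+6$.*

2) *If $d>9(4e+6)^5$, every surface of degree at most $4e+6$ containing the general member of the family is singular.*

The families are not assumed isotrivial, and they may have degenerate members.

The proofs compare two estimates for the divisor of members tangent to a given hyperplane. The double point formula and the Hodge index theorem bound it from below. An interpolation determinant bounds it from above, because the determinant vanishes when two points of a hyperplane section collide (cf. 1.2). The use of such determinants goes back to Cornalba and Harris [CH]. Here we form them on subsets of a hyperplane section and average over the monodromy group.

We do not determine $m(C)$ for all curves. Our argument stops at $n=4$ (cf. 2.10), and it does not decide Benoist's question whether non-isotrivial complete families of smooth space curves exist over $\mathbf C$. Section 3 shows that generality is necessary in 2.6.2.

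## 0. General notation

We work over $\mathbf C$. A *family* over an integral projective variety $B$ is a closed subscheme $S\subset\mathbf P^n\times B$, smooth over $B$, whose fibres $C_b$ are connected curves. It is *constant* if its classifying morphism to the Hilbert scheme is constant.

Suppose $m(C)\ge k\geq 1$. Cutting by hyperplanes through $[C]$ and resolving singularities, we obtain a family containing $C$ over a smooth base of dimension $k$, with generically finite classifying morphism.

Line bundles and divisor classes are written additively, and classes of zero-cycles are identified with their degrees. A rational divisor class is *effective* if a positive multiple is represented by an effective divisor, possibly zero.

If $(n+1)d-ng-n(n+1)\ge0$, a *general Brill–Noether curve* is a general member of the component of nondegenerate curves of degree $d$ and genus $g$ in $\mathbf P^n$ that dominates the moduli space of curves.

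## 1. The divisor of members tangent to a hyperplane

*a) Notation*

**Notation 1.0.** We fix a family $S$ over a smooth base $B$ of dimension $k\ge1$, with generically finite classifying morphism. One fibre is a nondegenerate curve $C$ of degree $d$ and genus $g\ge1$. The projections are $\pi:S\to B$ and $f:S\to\mathbf P^n$. We put
$$L=f^*\mathcal O(1),\qquad \omega=\omega_{S/B},\qquad G=L+\omega,$$
$$\ell_i=\pi_*(L^{i+1}),\qquad \ell=\ell_1,\qquad t=\pi_*(LG).$$
Thus $\ell_0=d$. The divisor class $\ell$ counts members meeting a linear space of codimension 2, and $t$ counts members tangent to a hyperplane.

**Proposition 1.1.**

1) *The classes $L$ and $G$ are nef, of degrees $d$ and $(1+e)d$ on the fibres.*

2) *The class $\ell$ is nef and $\ell^k>0$.*

**Proof.** The relative canonical bundle of a smooth complete family of curves of positive genus is nef. This is Arakelov's theorem for $g\ge2$ (cf. [HM], Ch. 6), and the bundle is numerically trivial for $g=1$. This proves 1).

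Given $b\in B$, a general linear space $\Lambda$ of codimension 2 misses $C_b$. Then $\pi_*[f^{-1}\Lambda]$ is a divisor of class $\ell$ that misses $b$. So $\ell$ is base point free.

Let $B'\subset B$ be an integral curve. The number $\ell\cdot B'$ is the self-intersection of $L$ on $\pi^{-1}B'$. It vanishes only if $f(\pi^{-1}B')$ is a curve, that is, only if the family is constant over $B'$. Hence the morphism defined by $\ell$ is generically finite, and $\ell^k>0$. ∎

*b) The main inequality*

**Theorem 1.2.** *For $j\ge1$ put*
$$\rho_j=\frac{2j(d-1)}{h_C(j)-1}.$$
*Then $\rho_j\ell-t$ is effective.*

**Proof.** Put $m=h_C(j)\ge2$ and $T=B\times\check{\mathbf P}^n$, and let $\eta$ be the hyperplane class of $\check{\mathbf P}^n$. Let $T^\circ\subset T$ be the set of pairs $(b,H)$ with $C_b\not\subset H$. The general fibre is nondegenerate, so the complement of $T^\circ$ has codimension at least 2. Therefore
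$$\operatorname{Pic}T^\circ=\operatorname{Pic}T=\operatorname{Pic}B\oplus\mathbf Z\eta .$$

The universal hyperplane section $Z\subset S\times\check{\mathbf P}^n$ is a divisor of class $L+\eta$. Over $T^\circ$ it is finite and flat of degree $d$. Its Galois group is the full symmetric group, by the uniform position theorem ([ACGH], III.1) applied to the geometric generic fibre of $\pi$.

Let $\tau:T'\to T^\circ$ be the normalization in the splitting field, of degree $N=d!$. The points of the hyperplane section give sections $\sigma_1,\dots,\sigma_d$ of $S\times_BT'\to T'$. The pull-back of $Z$ is the divisor $\sigma_1+\dots+\sigma_d$, since the two are flat over $T'$ and agree generically.

For $i\ne i'$, let $\Delta_{ii'}=\Delta_{i'i}$ be the effective Cartier divisor on $T'$ along which $\sigma_i$ and $\sigma_{i'}$ meet. The normal bundle of $\sigma_i$ is $-\sigma_i^*\omega$. Restricting the class of $Z$ to $\sigma_i$ therefore gives
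$$\sum_{i'\ne i}\Delta_{ii'}\sim\sigma_i^*G+\eta. \tag{1}$$

Each $\sigma_i$ maps $T'$ to $Z$ with degree $N/d$. Hence, for a line bundle $M$ on $S$,
$$\tau_*\sigma_i^*M\equiv\frac Nd\,\pi_*(ML)\pmod{\eta}.$$
The Galois group permutes the $\Delta_{ii'}$ transitively, so they all have the same direct image. With (1) we get, modulo $\mathbf Q\eta$,
$$\tau_*\sigma_i^*L\equiv\frac Nd\,\ell,\qquad \tau_*\Delta_{ii'}\equiv\frac{N}{d(d-1)}\,t. \tag{2}$$

By semicontinuity, the $d$ points over the generic point of $T'$ impose at least $m$ conditions on forms of degree $j$. Number them so that the first $m$ impose independent conditions.

Let $E$ be the direct image on $T'$ of the restriction of $jL$ to the divisor $\sigma_1+\dots+\sigma_m$. It is locally free of rank $m$, and it has a filtration with quotients $j\sigma_i^*L-\sum_{i'<i}\Delta_{ii'}$, $1\le i\le m$. A suitable choice of $m$ forms of degree $j$, with constant coefficients, gives a generically invertible map $\mathcal O_{T'}^m\to E$. Thus
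$$\det E=j\sum_{i\le m}\sigma_i^*L-\sum_{i'<i\le m}\Delta_{ii'}$$
is represented by an effective divisor.

Push this divisor forward to $T^\circ$, take its closure in $T$, and restrict to $B\times\{H\}$ for a general $H$. By (2), the class
$$jm\,\ell-\binom m2\frac{t}{d-1}$$
is effective. It is a positive multiple of $\rho_j\ell-t$. ∎

*c) The double point formula*

**Proposition 1.3.** *If $k=n-2$, then*
$$\sum_{i=0}^{k}\ell_i\,\ell_{k-i}=\sum_{i=0}^{n-1}(n-i)\,L^{n-1-i}G^i .$$

**Proof.** Let $H$ be the hyperplane class of $\mathbf P^n$. By the projective bundle formula, the class of $S$ in $\mathbf P^n\times B$ is $\sum_iH^{n-1-i}\ell_i$. Its square is the left-hand side.

By the self-intersection formula ([F], 6.3), this square equals $c_{n-1}(\mathcal N)$, where $\mathcal N$ is the normal bundle of $S$. The Euler sequence and the exact sequence
$$0\to T_{S/B}\to f^*T_{\mathbf P^n}\to\mathcal N\to0$$
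give $c(\mathcal N(-L))=(1-L)^{-1}(1-G)^{-1}$. As $\mathcal N$ has rank $n-1$,
$$c_{n-1}(\mathcal N)=\sum_{r=0}^{n-1}c_r(\mathcal N(-L))\,L^{n-1-r}=\sum_{r=0}^{n-1}\sum_{i=0}^{r}L^{n-1-i}G^i,$$
which is the right-hand side. ∎

## 2. The dimension of complete families

*a) Preliminary results*

The first lemma is a standard consequence of the Hodge index theorem.

**Lemma 2.1.** *Let $A,x,y,z$ be nef classes on a smooth projective threefold. Then*

i) $(Ax^2)(Az^2)\le(Axz)^2$,

ii) $(Axy)(Az^2)\le2(Axz)(Ayz)$.

**Proof.** By continuity and homogeneity we may assume that $A$ is the class of a smooth very ample surface and that $z$ is ample. We compute on this surface. Write $x=\alpha z+x'$ and $y=\beta z+y'$, with $x',y'$ orthogonal to $z$. Then $\alpha,\beta\ge0$, and the intersection form is negative semidefinite on $z^\perp$. This gives i).

From $x^2,y^2\ge0$ we get $-x'^2\le\alpha^2z^2$ and $-y'^2\le\beta^2z^2$. By Cauchy–Schwarz, $x'y'\le\alpha\beta z^2$. Hence $xy\le2\alpha\beta z^2$, which is ii). ∎

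Next comes the familiar construction by general projection, with one fibre prescribed.

**Proposition 2.2.** *We have $m(C)\ge n-3$. If $h^0(\mathcal O_C(1))\ge2n-2$, this dimension is attained by a family all of whose members are nondegenerate.*

**Proof.** Put $W=H^0(\mathcal O_C(1))$ and $k=n-3$, and let $s_0,\dots,s_n\in W$ be the coordinates.

For a subscheme $\xi\subset C$ of length 2, the map $W\to H^0(\mathcal O_\xi(1))$ is onto. So the $(n+1)$-tuples that fail to span its target have codimension $n$ in $W^{n+1}$. As $\xi$ depends on two parameters, the tuples that do not embed $C$ have codimension at least $n-2>k$. The linearly dependent tuples have codimension $\dim W-n$, which exceeds $k$ if $\dim W\ge2n-2$.

For $u\in\mathbf P^k$, consider the sections
$$u_0s_i+\sum_{\alpha=1}^ku_\alpha s_{i\alpha},\qquad 0\le i\le n,$$
with $s_{i\alpha}\in W$. At $u=(1:0:\dots:0)$ they give the original embedding. At any other fixed $u$, they run through all of $W^{n+1}$ as the $s_{i\alpha}$ vary.

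By the dimension count, a general choice of the $s_{i\alpha}$ gives an embedding for every $u$, nondegenerate under the additional hypothesis. For this family $L=\mathcal O_C(1)\boxtimes\mathcal O(1)$, so $\ell=\mathcal O(2d)$ is ample and the classifying morphism is finite. ∎

*b) Families in $\mathbf P^3$ and $\mathbf P^4$*

**Proposition 2.3.** *If $C\subset\mathbf P^3$ and $m(C)\ge1$, then*
$$h_C(j)\le1+2(e+2)j\qquad\text{for all }j\ge1 .$$

**Proof.** Take a family as in 1.0 with $k=1$. Then $\ell=L^2>0$ and $t=LG$ are numbers, and 1.3 reads
$$2d\ell=3\ell+2t+G^2.$$
The class $G-(1+e)L$ has degree zero on the fibres, so its square is at most zero. That is,
$$G^2\le2(1+e)t-(1+e)^2\ell .$$
Combining the two relations gives
$$2(e+2)\,t\ge(2d-2+2e+e^2)\,\ell\ge2(d-1)\,\ell .$$
By 1.2, $t\le\rho_j\ell$. Hence $d-1\le(e+2)\rho_j$, which is the assertion. ∎

**Proposition 2.4.** *If $C\subset\mathbf P^4$ and $m(C)\ge2$, then*
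$$d\le6\rho_j+(4e+6)\rho_j^2\qquad\text{for all }j\ge1 .$$

**Proof.** Take a family as in 1.0 with $k=2$. Put $P=\pi^*\ell$, $p=\ell^2>0$ and $\rho=\rho_j$. The classes $L,G,P$ are nef on the threefold $S$, and
$$LP^2=dp,\qquad GP^2=(1+e)dp,\qquad L^2P=p,\qquad LGP=t\cdot\ell\le\rho p .$$
The last inequality follows from 1.2, because $\ell$ is nef.

We apply 2.1 four times.

- Part ii) with $(A,x,y,z)=(L,L,G,P)$ gives $L^2G\le2\rho p/d$.
- Part i) with $(A,x,z)=(L,G,P)$ gives $LG^2\le\rho^2p/d$.
- Part ii) with $(A,x,y,z)=(P,L,P,G)$ gives $PG^2\le2(1+e)\rho p$.
- Part i) with $(A,x,z)=(G,G,P)$ then gives $G^3\le4(1+e)\rho^2p/d$.

Formula 1.3 reads
$$(2d-4)L^3+p=3L^2G+2LG^2+G^3 .$$
Since $L^3\ge0$, we obtain $p\le\bigl(6\rho+2\rho^2+4(1+e)\rho^2\bigr)p/d$. ∎

**Theorem 2.5.** *Let $n=3$ or $4$, and suppose that $h_C(j)=\min\{d,\binom{j+n-1}{n-1}\}$ for all $j\geq 0$. If $d\ge 8(e+2)^2$ for $n=3$, or $d\ge 2304(4e+9)^3$ for $n=4$, then $m(C)=n-3$.*

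**Proof.** By 2.2, it suffices to exclude $m(C)\ge n-2$.

For $n=3$, take $j=\lfloor4e\rfloor+6$. Then $\binom{j+2}2<8(e+2)^2\le d$, so
$$\frac{h_C(j)-1}{j}=\frac{j+3}2>2(e+2).$$
This contradicts 2.3.

For $n=4$, take the least $j$ with $\binom{j+3}3\ge d$. Then $h_C(j)=d$, so $\rho_j=2j$. Also $j^3<6d$. Proposition 2.4 gives
$$d\le12j+4(4e+6)j^2\le4(4e+9)j^2<4(4e+9)(6d)^{2/3}.$$
Thus $d<2304(4e+9)^3$, contrary to the hypothesis. ∎

**Corollary 2.6.** *Let $C$ be a general Brill–Noether curve of positive genus.*

1) *If $C\subset\mathbf P^3$ and $d\ge175$, every complete family of smooth curves containing $C$ is constant.*

2) *If $C\subset\mathbf P^4$ and $d\ge1.6\cdot10^7$, then $m(C)=1$.*

**Proof.** Larson [L] proved that a general Brill–Noether curve meets a general hyperplane in a general set of $d$ points, except for $(d,g)=(6,4)$ in $\mathbf P^3$ and $(8,5),(9,6),(10,7)$ in $\mathbf P^4$. So $h_C$ is as required in 2.5.

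The Brill–Noether inequality gives $e<2(n+1)/n$. Finally, $8(14/3)^2<175$ and $2304\cdot19^3<1.6\cdot10^7$. ∎

If $d\ge g+5$ in 2.6.2, then $h^0(\mathcal O_C(1))\ge6$. By 2.2, the answer is then unchanged when all members are required to be nondegenerate.

*c) Application to the surfaces containing a space curve*

From now on $n=3$.

**Proposition 2.7.** *Suppose $m(C)\ge1$. Then a general plane section of $C$ lies on a curve of degree at most $4e+6$. If $d>(4e+6)^2+1$, then $C$ lies on a surface of degree at most $4e+6$.*

**Proof.** Let $\sigma\ge2$ be the least degree of a curve containing a general plane section. Then $h_C(\sigma-1)-1=(\sigma-1)(\sigma+2)/2$, and 2.3 gives $\sigma\le4e+6$.

The lifting theorem of Laudal and Gruson–Peskine [GP] says that an integral space curve of degree $d>\sigma^2+1$, whose general plane section lies on a curve of degree $\sigma$, lies on a surface of degree $\sigma$. This gives the second assertion. ∎

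A complete intersection on a surface of degree $s$ has $e=d/s+s-4$. On smooth surfaces, only curves close to this value can move in a complete family:

**Proposition 2.8.** *Consider a family as in 1.0 with $n=3$ and $k=1$. If its general member lies on a smooth surface of degree $s$, then*
$$e\ge\frac ds+s-4-8(s-1)^4 .$$

**Proof.** We have $s\ge2$. Put $a=L^2>0$ and $b=L\omega$, and let $\Phi$ be the class of a fibre.

Choose a smooth surface of degree $s$ containing the generic member, and extend its equation over $B$. We obtain a line bundle $Q$ on $B$, of degree $q\ge0$, and a section $F$ of $\mathcal O(s)\boxtimes Q$ that vanishes on $S$ and is nonzero on every fibre $\mathbf P^3$. Let $X$ be its divisor.

*The case $q=0$.* Here $X=X_0\times B$ with $X_0$ smooth. Let $D$ be a member of the family and $K$ the canonical class of $X_0$. Since $H^1(\mathcal O_{X_0})=0$, the divisor $S\subset X$ has numerical class $D+u\Phi$, where $su=a>0$.

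As $S\to B$ is smooth, the relative differential of the equation of $S$ is a nowhere vanishing section of $\Omega_{X_0}(S)|_S$. Therefore
$$0=c_2(\Omega_{X_0}(S))\cdot S=u\bigl(3D^2+2KD+c_2(X_0)\bigr).$$
But $D^2\ge0$ because $D$ moves, $D^2+KD=2g-2\ge0$, and $c_2(X_0)=s(s^2-4s+6)>0$. This is a contradiction, so $q>0$.

*The differential of $F$.* On $S$, the equation $F$ defines a section of $\mathcal N^\vee(sL+\pi^*Q)$. Its zero scheme is defined by the ideal $J$ generated by the four partial derivatives of $F$, and is supported on finitely many fibres.

Write $J=J'\cdot\mathcal O(-\pi^*Z)$, where $Z$ is an effective divisor of degree $z$ on $B$ and $J'$ has finite colength $c$. Then $c=c_2(\mathcal N^\vee(M))$, where $M\equiv sL+(q-z)\Phi$. We have $c_1(\mathcal N)=4L+\omega$, and $c_2(\mathcal N)=2ad$ by the proof of 1.3. Expanding gives
$$sb=2ad+s(s-4)a+(q-z)\,d\,(2s-4-e)-c. \tag{3}$$

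*A plane section.* Let $H$ be a general plane. Then $\Gamma=S\cap(H\times B)$ is a smooth curve, finite over $B$, and $\deg\omega_{\Gamma/B}=a+b$. The surface $Y=X\cap(H\times B)$ is integral and Gorenstein. It is smooth outside finitely many fibres, and $\omega_{Y/B}=\mathcal O(s-3)\boxtimes Q$.

Let $\widetilde Y$ be the minimal resolution of the normalization of $Y$. Its relative canonical class is the pull-back of $\omega_{Y/B}$ minus an effective vertical divisor. The strict transform $\widetilde\Gamma$ is isomorphic to $\Gamma$, so adjunction gives
$$\widetilde\Gamma^2\ge a+b-(s-3)a-qd .$$

The hyperplane class $h$ on $\widetilde Y$ satisfies $h^2=q$, $h\Phi=s$ and $h\widetilde\Gamma=a$. The class $\widetilde\Gamma-(d/s)h$ is orthogonal to $\Phi$, so
$$\widetilde\Gamma^2\le\frac{2ad}s-\frac{qd^2}{s^2}.$$
Comparing these two inequalities with (3), we find
$$qd\left(\frac ds+s-4-e\right)\le c+zd\,(2s-4-e). \tag{4}$$

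*The discriminant.* The resultant $R$ of the four partial derivatives is a nonzero section of $4(s-1)^3Q$. Its divisor has degree $\mu=4(s-1)^3q$. A power of the irrelevant ideal multiplies $R$ into the ideal of the partial derivatives (cf. [GKZ], Ch. 13), so $\pi^*R$ lies locally in $J$. Thus $Z'=\operatorname{div}R-Z$ is effective, and $J'$ contains the ideal of $\pi^*Z'$.

Divide a general linear combination of the partial derivatives by the equation of $\pi^*Z$. This gives a section of class $M-L$ that lies in $J'$ and vanishes identically on no component of $\pi^*Z'$. Hence
$$c\le(M-L)\cdot\pi^*Z'=(s-1)\,d\,(\mu-z).$$
As $0\le z\le\mu$ and $e\ge0$, the right-hand side of (4) is at most $2(s-1)d\mu=8(s-1)^4qd$. Dividing by $qd$ completes the proof. ∎

**Corollary 2.9.** *Let $C\subset\mathbf P^3$ belong to a nonconstant complete family of smooth curves over an irreducible curve.*

1) *If $d>(4e+6)^2+1$, then $C$ lies on a surface of degree at most $4e+6$.*

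2) *If $d>9(4e+6)^5$, every surface of degree at most $4e+6$ containing the general member of the family is singular.*

**Proof.** Part 1) is 2.7. For 2), normalize the base. If the general member lies on a smooth surface of degree $s$, with $2\le s\le4e+6$, then 2.8 gives
$$d\le s(e+2)+8s^5\le9(4e+6)^5 .\qquad ∎$$

**Remark 2.10.** The results of §1 hold for every $n$. The proofs of 2.3 and 2.4 also use the fact that the left-hand side of 1.3 contains the term $\ell^{\,n-2}$. For $n\ge5$ it no longer does: for $n=5$ it is $2d\ell_3+2\ell_1\ell_2$. We have no adequate lower bound for this expression in terms of $\ell^3$.

## 3. Examples

*a) Curves in $\mathbf P^4$*

**Example 3.1.** The two values of $m(C)$ occur in the same component of the Hilbert scheme, in arbitrarily large degree.

Let $A$ be a principally polarized abelian surface with $\operatorname{End}A=\mathbf Z[\varepsilon]$, where $\varepsilon=(1+\sqrt5)/2$. It contains no elliptic curve. Its Néron–Severi group is identified with $\mathbf Z[\varepsilon]$, the intersection form being $\operatorname{Tr}(\alpha\beta')$, where the prime denotes conjugation. The ample classes are the totally positive elements.

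The class $(5+\sqrt5)/2$ has square 10. By Reider's theorem [R], an ample class of square at least 10 on an abelian surface without elliptic curves is very ample. So this class embeds $A$ in $\mathbf P^4$, as a surface of the type found in [HoM].

The units $\varepsilon^{2r}$ are principal polarizations. Their theta divisors $\Theta_r$ are smooth curves of genus 2, whose degrees tend to infinity with $r$. They are nondegenerate as soon as the degree exceeds 10. The translates of $\Theta_r$ are pairwise distinct, so $m(\Theta_r)\ge2$, with equality by [CR2].

The Hilbert scheme of smooth curves of genus 2 and given large degree in $\mathbf P^4$ is irreducible. By 2.6, its general member has $m(C)=1$.

*b) Space curves*

**Example 3.2.** Let $C\subset\mathbf P^3$ satisfy $H^1(\mathcal N_C(-1))=0$, where $\mathcal N_C$ is its normal bundle. The map that sends a curve to its intersection with a fixed transverse plane is then smooth at $[C]$. So a general deformation of $C$ has a general plane section. By 2.5, it lies on no nonconstant complete family as soon as
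$$1\le g\le\frac{d^{3/2}}{4\sqrt2}-d+1 .$$
This conclusion does not require the curve to have general moduli.

**Example 3.3.** Suppose that the general member of a nonconstant complete family has type $(\alpha,\beta)$ on a smooth quadric, with $\alpha,\beta\ge2$. Here $d/2-2-e=(\alpha-\beta)^2/2d$, so 2.8 gives $|\alpha-\beta|\le4\sqrt d$.
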